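\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\lev}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}

\title[Nonexistence of compartmental limits]{Nonexistence of compartmental limits for discrete Bass and epidemic models on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC[2020] Primary: 91D30, Secondary: 34M15, 60K35, 92D30, 93B15}

\begin{document}

\begin{abstract}
We prove that the discrete Bass model on the Cartesian network~$\ZZ^D$, $D\ge2$, has no compartmental limit. For all but countably many ratios of the external and internal influence rates, the limiting fraction of adopters satisfies no algebraic differential equation. Hence, it is not produced by any finite system of ODEs with rational or elementary right-hand sides. The result follows from an isoperimetric criterion that requires no symmetry of the network.

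For the SI model on $\ZZ^2$ and $\ZZ^3$ the same conclusion holds for all parameter values, and it extends to the SIS and SIR models for all but countably many recovery rates. When the external influence varies in time, we exclude finite-dimensional models with arbitrary Lipschitz right-hand sides. In that setting, the nearest-neighbor line is the only undirected homogeneous lattice that has such a model, and the master equations on a vertex-transitive network have an exact finite closure if and only if the lengths of its cycles are bounded.
\end{abstract}

\maketitle

\section{Introduction}

New products, opinions and diseases spread through random contacts between individuals, but they are usually forecast with a few deterministic ODEs. In marketing, the standard example is the model of Bass~\cite{Bass},
\begin{equation}\label{eq:Bass}
f'(t)=(1-f)(p+qf),\qquad f(0)=0,
\end{equation}
where $f$ is the fraction of adopters, and $p$ and $q$ are the rates of external and internal influence. Equation~\eqref{eq:Bass} is a {\em compartmental model}. The underlying {\em discrete} Bass model follows each individual in a social network. A basic question is on which networks the discrete model reduces, as the population size~$M$ becomes infinite, to finitely many ODEs.

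Several positive answers are known. Niu~\cite{Niu} obtained~\eqref{eq:Bass} on complete networks, and Fibich and Gibori~\cite{FGi} solved the model on the infinite circle. Fibich, Golan, and Schochet~\cite{FGS} developed a method that justifies both limits, as well as the limit for a population of several homogeneous groups. Its last step is an ansatz that closes the infinite system of master equations exactly. They later allowed the rates to depend on time, as is needed for optimal promotion, and named Cartesian networks as a potential extension~\cite{FGS2}. The question of macroscopic equations for Cartesian networks was also raised in~\cite{F16}. In epidemiology, exact closures are known for the SIR model on trees~\cite{SKWS}, at cut vertices~\cite{KMSSW}, and on configuration-model networks~\cite{KKR}, and for the Bass-SIR model on the line~\cite{FN}.

No exact closure has been found in two or more dimensions, and cycles are generally regarded as the obstacle~\cite{FN,KMSSW}. As far as we know, however, the existing negative results concern closures of a {\em prescribed form}, such as the pair approximation~\cite{KKR,PHK}. They leave open the possibility that more variables, or a different ansatz, would succeed.

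In this paper, we rule out this possibility. We show that on Cartesian networks of dimension $D\ge2$, {\em the limiting fraction of adopters is hypertranscendental} for generic rates, i.e., it satisfies no algebraic differential equation of any order. The reason is geometric. Each set of nodes contributes to the long-time behavior an exponential, whose decay rate records the size of the set and the size of its boundary. A differential equation would bound the former by a multiple of the latter, and large cubes violate any such bound. The closest earlier work is that of Luo and Tian~\cite{LT1,LT2}, who used this mismatch between volume and boundary to prove that the equilibrium free energy of the Ising model in a magnetic field is hypertranscendental; see Section~\ref{sec:discussion}.

Our contributions can be summarized as follows:
\begin{enumerate}
\item The Bass model on $\ZZ^D$, $D\ge2$, has no compartmental limit, except possibly for countably many values of $p/q$. Models of any fixed size and degree can be exact for only finitely many values (Theorem~\ref{thm:cart}).
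\item The same holds on general sparse networks that satisfy an isoperimetric condition (Theorem~\ref{thm:general}).
\item The SI model on $\ZZ^2$ and $\ZZ^3$ has no compartmental limit for any parameter values. For generic parameters, this extends to $D\ge4$ and to the SIS, SIR, and Bass-SIR models (Theorem~\ref{thm:SI} and Corollary~\ref{cor:SIR}).
\item For time-dependent $p$, we determine exactly which undirected homogeneous lattices have a finite-dimensional model, and on which vertex-transitive networks the master equations can be closed (Theorems~\ref{thm:lattice-time} and~\ref{thm:transitive}). Here the ODEs need not be algebraic, and there are no exceptional parameters.
\end{enumerate}

\section{Discrete Bass model}

Consider a network with $M$ nodes, in which the edge from $m$ to $j$ has weight $w_{m,j}\ge0$, where $w_{j,j}=0$ and $\sum_m w_{m,j}\le1$. The usual choice is $w_{m,j}=1/d_j$ on the edges, where $d_j$ is the indegree of~$j$. Let $X_j(t)=1$ if $j$ has adopted by time~$t$, and $X_j(t)=0$ otherwise. Adoption is permanent, and a nonadopter~$j$ adopts at the rate
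\[
p+q\sum_m w_{m,j}X_m(t),\qquad q>0.
\]
At $t=0$ the nodes are independent, and each is a nonadopter with probability~$\theta$. The {\em Bass model} is the case $p>0$, $\theta=1$, and the {\em SI model} is the case $p=0$, $0<\theta<1$.

For a set $A$ of nodes, let $[S_A](t)$ be the probability that no node of $A$ has adopted by time~$t$. The expected fraction of adopters is $f_{\rm discrete}=1-\frac1M\sum_j[S_{\{j\}}]$. Let
\[
w(m,A):=\sum_{j\in A}w_{m,j},\qquad b(A):=\sum_{m\notin A}w(m,A).
\]
We call $b(A)$ the {\em boundary} of~$A$. Note that $b(A)\le|A|$.

\begin{lemma}[\cite{FGo,FGS2}]
The probabilities $[S_A]$ satisfy the master equations
\begin{equation}\label{eq:master}
\frac{d}{dt}[S_A]=-\big(p|A|+qb(A)\big)[S_A]+q\sum_{m\notin A}w(m,A)[S_{A\cup\{m\}}],\qquad [S_A](0)=\theta^{|A|}.
\end{equation}
\end{lemma}

Repeated differentiation shows that any solution of~\eqref{eq:master} with values in $[0,1]$ obeys
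\begin{equation}\label{eq:derivs}
\Big|\frac{d^k}{dt^k}[S_A]\Big|\le(p+2q)^k\,|A|(|A|+1)\cdots(|A|+k-1).
\end{equation}
Such a solution is therefore real analytic, with a radius of convergence that is bounded below uniformly in $A$ and~$t$. In particular, it is determined by its initial values.

\subsection{Infinite-population limit}

A {\em chain} is a sequence $j_1,\dots,j_n$ of distinct nodes such that $w(j_{i+1},A_i)>0$ for $i<n$, where $A_i:=\{j_1,\dots,j_i\}$. Its {\em weight} is $\prod_{i<n}w(j_{i+1},A_i)$, and its {\em type} is
\[
\omega=(b_1,\dots,b_n),\qquad b_i:=b(A_i),\qquad |\omega|:=n.
\]
Let $c^{(M)}_\omega$ be the total weight of the chains of type~$\omega$, divided by~$M$.

We consider sequences of networks whose indegrees and outdegrees are uniformly bounded, and whose weights belong to a fixed finite set. There are then finitely many types of each length. We say that the sequence {\em converges} if all the limits $c_\omega:=\lim_{M\to\infty}c_\omega^{(M)}$ exist, as is always the case along a subsequence. Since $\sum_{m\notin A_i}w(m,A_i)=b_i$,
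\begin{equation}\label{eq:normal}
\sum_{|\omega|=n}\frac{c_\omega}{b_1\cdots b_{n-1}}\le1,
\end{equation}
and similarly for $c_\omega^{(M)}$. For the same reason, if $c_\omega>0$, then $c_{\omega'}>0$ for every initial segment $\omega'$ of~$\omega$.

\begin{lemma}\label{lem:limit}
Consider the Bass or SI model on a convergent sequence of networks. Then $f_{\rm discrete}$ converges, uniformly in~$t$, to a function $f$ given by
\begin{equation}\label{eq:series}
1-f(t)=\sum_{n=1}^\infty\theta^nq^{n-1}\sum_{|\omega|=n}c_\omega I_\omega(t),
\end{equation}
where $I_\omega$ is the convolution on $[0,\infty)$ of $e^{-\lambda_1t},\dots,e^{-\lambda_nt}$, and $\lambda_i:=pi+qb_i$. The function $f$ is real analytic on $[0,\infty)$. Its Taylor coefficients at $t=0$ are polynomials in $p,q,\theta$ over the field generated by the weights and the numbers~$c_\omega$.
\end{lemma}

\begin{proof}
For finite $M$, we solve~\eqref{eq:master} with an integrating factor and iterate. This gives~\eqref{eq:series} with $c^{(M)}_\omega$ in place of~$c_\omega$. We have $0\le I_\omega\le\prod_{i<n}\lambda_i^{-1}$ and $qb_i/\lambda_i\le q/(p+q)$. Hence, by~\eqref{eq:normal}, the $n$th term is at most $\sigma^{n-1}$, where
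\[
\sigma:=\frac{\theta q}{p+q}<1.
\]
This proves the uniform convergence. By~\eqref{eq:derivs}, all derivatives converge as well, and $f$ is analytic. Finally, $I_\omega=O(t^{|\omega|-1})$ as $t\to0$, and its Taylor coefficients are polynomials in the $\lambda_i$ with rational coefficients. Thus, only types of length at most $k+1$ contribute to $f^{(k)}(0)$, which gives the last statement.
\end{proof}

A {\em lattice} is specified by a finite set $\Sigma\subset\ZZ^D\setminus\{0\}$ and weights $w_a>0$ with $\sum_{a\in\Sigma}w_a=1$. Node $x$ is influenced by node $x+a$ with weight~$w_a$. On the torus with $M=L^D$ nodes and $L\ge C|\omega|$, the number $c^{(M)}_\omega$ equals the total weight of the chains of type $\omega$ in $\ZZ^D$ that start at the origin. Hence, the tori converge, and $f_{\rm discrete}-f=O(e^{-cM^{1/D}})$. The {\em Cartesian network} has $\Sigma=\{\pm e_1,\dots,\pm e_D\}$ and $w_a=\frac1{2D}$. We denote its limit by~$f_D$.

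\subsection{Compartmental models and algebraic differential equations}

We say that there is a {\em compartmental limit} if, on some open time interval,
\begin{equation}\label{eq:comp}
f(t)=G(t,\mathbf u(t)),\qquad \frac{d\mathbf u}{dt}=\mathbf F(t,\mathbf u),\qquad \mathbf u(t)\in\RR^K,
\end{equation}
where $\mathbf F$ and $G$ are rational functions whose denominators do not vanish along the solution. The number $K$, the functions $\mathbf F$ and~$G$, and the initial data may depend on $p,q,\theta$ in any way, and the components of $\mathbf u$ need not have any probabilistic meaning.

This definition includes the limits in~\cite{FGS}, as well as the usual pair, triple, and higher-order closures. It also includes right-hand sides with exponentials, logarithms, and real powers, since these can be adjoined as new unknowns. Some restriction on $\mathbf F$ is unavoidable for fixed rates, because any smooth strictly increasing $f$ solves $f'=F(f)$ with $F=f'\circ f^{-1}$.

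An {\em algebraic differential equation} (ADE) {\em of size~$k$} is a relation
\[
P[f]:=P(f,f',\dots,f^{(k)})=0,
\]
where $P$ is a nonzero real polynomial of total degree at most~$k$. A function that satisfies no ADE is {\em hypertranscendental}. The analytic solutions of ADEs include the elementary, Bessel, and hypergeometric functions. They are closed under arithmetic operations, composition, inversion, and indefinite integration~\cite{Rubel}. Thus, a hypertranscendental function has no explicit formula built in these ways. The next two lemmas are standard.

\begin{lemma}\label{lem:ADE}
If~\eqref{eq:comp} holds, then $f$ satisfies an ADE on $[0,\infty)$, whose size depends only on $K$ and on the degrees of $\mathbf F$ and~$G$.
\end{lemma}

\begin{proof}
By the chain rule, $f^{(j)}=(R_j/R)(t,\mathbf u)$ for $0\le j\le K+1$. Here $R$ and $R_j$ are polynomials whose degrees are bounded by some $\delta$ that depends only on the stated data, and $R\ne0$ along the solution. There are $\binom{k+K+2}{K+2}$ monomials of degree at most $k$ in the functions $R_j/R$. After multiplication by $R^k$, they are polynomials of degree at most $k\delta$ in $K+1$ variables. These form a space of dimension $O(k^{K+1})$, and so the monomials are linearly dependent for large~$k$. The resulting ADE extends to all $t\ge0$ by analyticity.
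\end{proof}

\begin{lemma}\label{lem:generic}
For $\xi$ in a real interval, let $g(t;\xi)$ be real analytic in $t\ge0$. Assume that its Taylor coefficients at $t=0$ are polynomials in $\xi$ over a field $\mathbb K\subset\RR$, and that $g(\cdot;\xi_0)$ is hypertranscendental for one value~$\xi_0$. Then for every $k$, there are only finitely many $\xi$ for which $g(\cdot;\xi)$ satisfies an ADE of size~$k$, and they are algebraic over~$\mathbb K$.
\end{lemma}

\begin{proof}
Form the matrix whose columns list the Taylor coefficients of the monomials of degree at most $k$ in $g,g',\dots,g^{(k)}$. An ADE of size $k$ exists if and only if these finitely many columns are dependent. Hence, some maximal minor is nonzero at~$\xi_0$. This minor is a nonzero polynomial over~$\mathbb K$, and it vanishes at every $\xi$ in question.
\end{proof}

\section{Cartesian networks}\label{sec:cart}

In one dimension, $1-f_1=\exp\big(-(p+q)t+q\frac{1-e^{-pt}}{p}\big)$, see~\cite{FGi,FGS}. This formula has no analogue in higher dimensions.

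\begin{theorem}\label{thm:cart}
Consider the Bass model on the Cartesian network with $D\ge2$.
\begin{enumerate}
\item If $p/q$ is transcendental, or is irrational and greater than~$1$, then $f_D$ is hypertranscendental. In particular, there is no compartmental limit.
\item For every $k$, there are only finitely many ratios $p/q$ for which $f_D$ satisfies an ADE of size~$k$.
\end{enumerate}
The second statement holds on every lattice for which $\Sigma$ contains two linearly independent vectors.
\end{theorem}

By Lemma~\ref{lem:ADE}, the second statement excludes any model~\eqref{eq:comp} of fixed size and degree that is exact for infinitely many ratios $p/q$, rational or not. It also covers, e.g., one-sided Cartesian networks and the triangular lattice.

We deduce Theorem~\ref{thm:cart} from a result on general networks. For a convergent sequence, let $\Gamma$ be the set of pairs $(n,b_n)$ for which $c_{(b_1,\dots,b_n)}>0$ for some $b_1,\dots,b_{n-1}$, and let
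\[
V(\beta):=\sup\{n\ |\ (n,b)\in\Gamma,\ b\le\beta\},\qquad \sup\emptyset:=0.
\]
Thus, $V(\beta)$ is the largest volume that can be enclosed by a boundary of size at most~$\beta$. Let $W$ be an upper bound for $\sum_jw_{m,j}$, over all nodes $m$ and all networks in the sequence.

\begin{theorem}\label{thm:general}
Consider the Bass model on a convergent sequence of networks such that
\begin{equation}\label{eq:iso}
V(\beta)<\infty\quad\text{for all }\beta,\qquad\qquad \limsup_{\beta\to\infty}\frac{V(\beta)}{\beta}=\infty.
\end{equation}
If $p/q>W$, and $p/q$ is not a rational linear combination of the weights, then $f$ is hypertranscendental. Moreover, for every $k$, there are only finitely many ratios $p/q\in(0,\infty)$ for which $f$ satisfies an ADE of size~$k$.
\end{theorem}

\begin{proof}
We rescale time so that $q=1$. By Lemmas~\ref{lem:limit} and~\ref{lem:generic}, it suffices to prove the first statement. Let $\mathcal B$ be the set of linear combinations of the weights with nonnegative integer coefficients. All boundaries belong to~$\mathcal B$, and the map $(n,b)\mapsto pn+b$ is injective on $\ZZ\times\mathcal B$.

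Adding a node to a set decreases its boundary by at most $W<p$. Hence,
\begin{equation}\label{eq:increasing}
\lambda_1<\lambda_2<\dots<\lambda_{|\omega|}
\end{equation}
for every type~$\omega$. In Lemma~\ref{lem:expansion} below, we expand $1-f$ as $t\to\infty$. By~\eqref{eq:increasing}, all the poles in that expansion are simple, and it reads
\[
1-f\sim\sum_{(n,b)\in\Gamma}a_{n,b}\,e^{-(pn+b)t},\qquad
a_{n,b}=\sum_{\substack{|\omega|\ge n\\ b_n=b}}c_\omega\prod_{\substack{i\le|\omega|\\ i\ne n}}\frac1{\lambda_i-\lambda_n}.
\]
Again by~\eqref{eq:increasing}, each product has exactly $n-1$ negative factors. Thus, {\em there are no cancellations}, and $a_{n,b}\neq0$ for all $(n,b)\in\Gamma$.

With $z=e^{-pt}$ and $y=e^{-t}$, the expansion becomes the formal series
\[
U=\sum_{b\in\mathcal B}U_b(z)\,y^b,\qquad U_b(z):=\sum_{n:\,(n,b)\in\Gamma}a_{n,b}z^n.
\]
By~\eqref{eq:iso}, each $U_b$ is a polynomial, and $\deg U_b/(1+b)$ is unbounded. If $f$ satisfied an ADE, then so would $1-f$ and, by Lemma~\ref{lem:expansion}, its expansion. Since distinct monomials $z^ny^b$ correspond to distinct exponentials, that ADE would hold for $U$ as a formal series in $z$ and~$y$. This contradicts Lemma~\ref{lem:degree} below.
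\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cart}]
We verify~\eqref{eq:iso}. Let $a,c\in\Sigma$ be linearly independent, and let a finite set $A$ meet $n_a$ cosets of $\ZZ a$ and $n_c$ cosets of~$\ZZ c$. A coset of $\ZZ a$ and a coset of $\ZZ c$ share at most one node, and so $n_an_c\ge|A|$. Each coset of $\ZZ a$ that meets $A$ contains some $x\in A$ with $x+a\notin A$, and similarly for~$c$. Hence,
\[
b(A)\ge w_an_a+w_cn_c\ge2\sqrt{w_aw_c|A|},
\]
and so $V(\beta)<\infty$.

Next, let $H_r$ be the set of sums of at most $r$ elements of~$\Sigma$. Listing its nodes by increasing number of summands gives a chain, and $b(H_r)\le|H_r|-|H_{r-1}|$. Since $|H_r|\to\infty$ at a polynomial rate, $\liminf_r b(H_r)/|H_r|=0$. This proves~\eqref{eq:iso}.

On a lattice we can take $W=1$. On the Cartesian network, the weights and the numbers $c_\omega$ are rational. Therefore, the result follows from Theorem~\ref{thm:general}, and from Lemma~\ref{lem:generic} with $\mathbb K=\QQ$.
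\end{proof}

\subsection{Long-time expansion}

The proof of Theorem~\ref{thm:general} relied on two lemmas. The first one applies to both the Bass and the SI models.

\begin{lemma}\label{lem:expansion}
Let $q=1$, and assume that $V(\beta)<\infty$ for all~$\beta$. For $\lambda$ in the locally finite set $\Lambda:=\{pn+b\ |\ (n,b)\in\Gamma\}$, let
\begin{equation}\label{eq:residue}
a_\lambda(t):=e^{\lambda t}\sum_\omega c_\omega\theta^{|\omega|}\Res_{s=-\lambda}\frac{e^{st}}{(s+\lambda_1)\cdots(s+\lambda_{|\omega|})}.
\end{equation}
Then $a_\lambda$ is a polynomial, and the series for each of its coefficients converges absolutely. For every $k\ge0$ and every positive $R\notin\Lambda$,
\begin{equation}\label{eq:asymp}
\frac{d^k}{dt^k}\Big(1-f(t)-\sum_{\lambda<R}a_\lambda(t)e^{-\lambda t}\Big)=O(e^{-Rt}),\qquad t\to\infty.
\end{equation}
Any ADE satisfied by $1-f$ is satisfied by the formal series $\sum_\lambda a_\lambda(t)e^{-\lambda t}$.
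\end{lemma}

\begin{proof}
Let $v_n(t)$ be the $n$th term of~\eqref{eq:series}. Its Laplace transform is the rational function
\[
\widehat v_n(s)=\theta^n\sum_{|\omega|=n}\frac{c_\omega}{(s+\lambda_1)\cdots(s+\lambda_n)}.
\]
We only need to consider types with $c_\omega>0$. For these, $i\le V(b_i)$, and so $b_i\to\infty$ as $i\to\infty$, uniformly in~$\omega$. In addition, $\lambda_i\ge(1+p)b_i$. Fix $\tau\in(\sigma,1)$. Then there is $n_1\ge k+2$ such that
\[
\lambda_i>R,\qquad \frac{\theta b_i}{\lambda_i-R}\le\tau,\qquad i>n_1.
\]
In particular, the poles of $\widehat v_n$ in $\operatorname{Re}s>-R$ have order at most~$n_1$.

Fix a small $\delta>0$, and let $s$ satisfy $\operatorname{Re}s\ge-R$ and $\operatorname{dist}(s,-\Lambda)\ge\delta$. By~\eqref{eq:normal},
\[
|\widehat v_n(s)|\le\frac1\delta\max_{|\omega|=n}\prod_{i<n}\frac{\theta b_i}{|s+\lambda_i|}\le\frac{C\tau^n}{(1+|s|)^{k+2}},\qquad n>n_1,
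\]
where we bounded each of the first $n_1$ factors by a constant times $(1+|s|)^{-1}$. Cauchy's estimates on small circles around the poles now give the claims about~\eqref{eq:residue}. For $n>n_1$, we shift the contour of the inverse Laplace transform, and get
\[
v_n(t)-\sum_{\lambda<R}\Res_{s=-\lambda}e^{st}\widehat v_n(s)=\frac1{2\pi i}\int_{\operatorname{Re}s=-R}e^{st}\,\widehat v_n(s)\,ds.
\]
The first $k$ derivatives of the right-hand side are $O(\tau^ne^{-Rt})$, and can be summed over~$n$. Each of the finitely many remaining $v_n$ equals the sum of all its residues, and those with $\lambda>R$ are $O(e^{-Rt})$ together with their derivatives. This proves~\eqref{eq:asymp}.

Finally, let $P[1-f]=0$, and let $v$ be the finite sum in~\eqref{eq:asymp}. The derivatives of $f$ are bounded, and so $P[v]=O(e^{-Rt})$. Since $P[v]$ is a finite linear combination of functions $t^je^{-\mu t}$, all its terms with $\mu<R$ vanish. These terms are the same for $v$ and for the full formal series, because all exponents are nonnegative. We conclude by letting $R\to\infty$.
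\end{proof}

The second lemma is purely algebraic. It is an analogue, for degrees, of the classical bounds on the coefficients of power series solutions of ADEs~\cite{Maillet,SS}.

\begin{lemma}\label{lem:degree}
Let $\mathcal B$ be the set of nonnegative integer combinations of finitely many positive numbers. Consider formal series $U=\sum_{b\in\mathcal B}U_b(z)y^b$, where the $U_b$ are real polynomials. Define their derivative by $\partial y^b=-by^b$ and by one of the rules
\[
\text{\rm (a)}\quad\partial z=-pz,\quad p>0,\qquad\qquad\text{\rm (b)}\quad\partial z=1.
\]
If $U$ satisfies an ADE, then $\deg U_b\le C(1+b)$ for some constant~$C$.
\end{lemma}

\begin{proof}
The proof is given in Section~\ref{sec:degree}.
\end{proof}

\section{Epidemics on Cartesian networks}\label{sec:SI}

When $p=0$, the decay rates no longer record the volume, and~\eqref{eq:increasing} fails. The volume reappears, however, through resonances. A chain that grows for $\ell$ steps without changing its boundary produces a term $t^\ell e^{-qbt}$.

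\begin{theorem}\label{thm:SI}
Consider the SI model on the Cartesian network. If $D=2$ or $D=3$, then $f_D$ is hypertranscendental for all $q>0$ and $0<\theta<1$. If $D\ge4$, this holds for all $q>0$ and all transcendental $\theta\in(0,1)$.
\end{theorem}

\begin{proof}
Let $q=1$, so that $\lambda_i=b_i$. Adding a node with $j$ neighbors in $A$ changes $b(A)$ by $1-j/D$. Hence, every type satisfies
\[
b_i\le b_i^*:=1+(i-1)\big(1-\tfrac1D\big).
\]
We call a finite set $T\subset\ZZ^D$ a {\em tree} if the subgraph it induces is a tree. In that case, $b(T)=b^*_{|T|}$. A {\em filling} of $T$ of length $\ell$ is a sequence of $\ell$ further nodes, each of which has exactly $D$ neighbors among $T$ and the preceding nodes. The boundary is constant along a filling. In Lemma~\ref{lem:trees} below, we construct a sequence of trees and fillings with $\ell/|T|\to\infty$.

Fix one of them, and let $n=|T|$ and $b=b_n^*\le n$. We examine the coefficient $\alpha(\theta)$ of $t^\ell$ in the polynomial $a_b(t)$ of~\eqref{eq:residue}. A type contributes to it only if $b_i=b$ for at least $\ell+1$ indices~$i$. Moreover, $b_i<b$ whenever $i<n$. If the indices with $b_i=b$ are exactly $n,\dots,n+\ell$, the contribution is
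\begin{equation}\label{eq:SIterm}
\frac{c_\omega\theta^{|\omega|}}{\ell!}\prod_{i<n}\frac1{b_i-b}\prod_{n+\ell<i\le|\omega|}\frac1{b_i-b}.
\end{equation}
The tree, followed by its filling, provides such a type with $|\omega|=n+\ell$ and $c_\omega>0$.

When $D=2$ or $D=3$, the tree and its filling form a cube. Let $\pi_i$ be the projection along~$e_i$. By the Loomis--Whitney inequality $\prod_i|\pi_iA|\ge|A|^{D-1}$~\cite{LW},
\[
b(A)\ge\frac1D\sum_{i=1}^D|\pi_iA|\ge|A|^{1-1/D},
\]
with equality for cubes. Hence, $b_i>b$ for all $i>n+\ell$. Therefore, every nonzero contribution has the form~\eqref{eq:SIterm} and the sign $(-1)^{n-1}$. It follows that $\alpha(\theta)\ne0$ for all $\theta\in(0,1)$.

For general $D$, the function $\alpha$ is a power series that converges on $(0,1)$. All the nonzero contributions to its coefficient of $\theta^{n+\ell}$ have the form~\eqref{eq:SIterm} and the sign $(-1)^{n-1}$. Hence, $\alpha$ has at most countably many zeros, and we can choose $\theta$ so that $\alpha(\theta)\neq0$ for all the trees in the sequence.

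In both cases, $\deg a_b/(1+b)\ge\ell/(1+|T|)$ is unbounded. By Lemma~\ref{lem:expansion}, and by Lemma~\ref{lem:degree} with $z=t$ and $y=e^{-t}$, the function $f_D$ is hypertranscendental. For $D\ge4$, Lemma~\ref{lem:generic} with $\xi=\theta$ and $\mathbb K=\QQ$ extends this from one value of $\theta$ to all transcendental values.
\end{proof}

\subsection{Growth with a constant boundary}

The conservation of the boundary along a filling is familiar from bootstrap percolation~\cite{BP}. Here the initial set has to be a tree, since this is what fixes the signs in~\eqref{eq:SIterm}.

\begin{lemma}\label{lem:trees}
For every $D\ge2$, there are trees $T\subset\ZZ^D$ with fillings of length $\ell$ such that $\ell/|T|$ is arbitrarily large. If $D=2$ or $D=3$, they can be chosen so that the tree and its filling form a cube.
\end{lemma}

\begin{proof}
We denote by $\lev x$ the sum of the coordinates of~$x$, and call it the {\em level} of~$x$.

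{\em Dimensions two and three.} Let $k$ be even. For $D=2$, let $T$ consist of the nodes of $[0,k]^2$ on the coordinate axes. For $D=3$, let $T$ consist of the nodes of $[0,k]^3$ on the coordinate axes, and of the cyclic permutations of $(i,j,0)$, where $1\le i,j\le k$ and $i$ is even. Thus, three faces of the cube carry combs whose spines are the axes. In both cases, $T$ is a tree with $O(k^{D-1})$ nodes.

Add the other nodes of the cube by increasing level. For a node $x$ with positive coordinates, the neighbors already present are $x-e_1,\dots,x-e_D$. For $(i,j,0)$ with $i$ odd and $j\ge1$, they are $(i\pm1,j,0)$ and $(i,j-1,0)$, and similarly for its cyclic permutations. Hence, this is a filling.

{\em Any dimension.} Write $x=(x',x_D)$ with $x'\in\ZZ^{D-1}$, and call $x_D$ the {\em height} of~$x$. For $k,h\ge1$, let
\begin{align*}
\Pi&:=\{x\ |\ x'\ge0,\ \lev{x'}\le k,\ -h\le\lev x\le0\},\\
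J&:=\{x\in\Pi\ |\ \lev{x'}<k,\ \lev x<0\}.
\end{align*}
If $x\in J$, then all the nodes $x+e_i$ are in~$\Pi$, and none of the nodes $x-e_i$ is in $\Pi\setminus J$. Hence, if we add the nodes of $J$ to $\Pi\setminus J$ by decreasing level, each has exactly $D$ neighbors already present.

The set $\Pi\setminus J$ induces a forest. Its components are the vertical segments with $\lev{x'}=k$, and isolated nodes of level~$0$. Each component contains exactly one node of $E_0:=\{x\in\Pi\ |\ \lev x=0\}$, and $E_0$ does not depend on~$h$. We will construct a finite set $Y$, independent of $h$ and disjoint from~$\Pi$, such that $E_0\cup Y$ is a tree and $Y$ has no neighbors in $\Pi\setminus E_0$. Then $T:=(\Pi\setminus J)\cup Y$ is a tree, $J$ is a filling of~$T$, and
\[
\lim_{h\to\infty}\frac{|J|}{|T|}=\binom{k+D-2}{D-1}\Big/\binom{k+D-2}{D-2}=\frac{k}{D-1},
\]
which proves the lemma.

To construct $Y$, let $\psi(x):=\sum_{i=1}^D ix_i \bmod D$, which depends only on~$x'$. For each $x\in E_0$, exactly one of the nodes $x+e_i$ has $\psi=0$. Let $E_1$ be the set of these nodes, and let $Z:=\{x'\ |\ x\in E_1\}$. Then $E_0\cup E_1$ induces disjoint stars centered at the nodes of~$E_1$. No two points of $Z$ are adjacent, since $\psi$ vanishes on~$Z$. The heights in $\Pi$ are at most~$0$, and those in $E_1$ are at most~$1$. Extend each node of $E_1$ vertically up to height $H=2$. The added nodes have level at least~$2$, and so are not adjacent to~$\Pi$. We obtain an induced forest with the following properties:
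\begin{itemize}
\item Its nodes of height at least $H-1$ are exactly $Z\times\{H-1,H\}$, where no two points of $Z$ are adjacent.
\item Each component contains exactly one node of height~$H$.
\end{itemize}

Suppose that $|Z|\ge2$. Choose two points of $Z$ at minimal graph distance, and let $c$ be a neighbor of the first one that is closer to the second. Note that $c\notin Z$. Add the node $(c,H)$. Its neighbors in the forest all have height~$H$, and so lie in distinct components. Let $Z'$ be obtained from $Z$ by replacing all the neighbors of $c$ with $c$ itself, and add $Z'\times\{H+1,H+2\}$. The result is an induced forest with the two properties above, for $Z'$ and $H+2$. The new nodes have height at least~$2$, and so are not adjacent to~$\Pi$. Either $|Z'|<|Z|$, or $|Z'|=|Z|$ and the minimal distance has decreased. Hence, after finitely many steps, $|Z|=1$ and the forest is a tree. We let $Y$ be the set of its nodes outside~$E_0$.
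\end{proof}

\subsection{Effect of recovery}

Assume now that adopters (infected nodes) recover at a rate $r\ge0$. They become susceptible again in the SIS model, and are removed in the SIR model. The latter is known as the Bass-SIR model when $p>0$~\cite{F16}. Initially, each node is independently susceptible with probability~$\theta$, and is otherwise infected. These processes are well defined on~$\ZZ^D$, and are the limits of the processes on tori~\cite{Liggett}.

\begin{corollary}\label{cor:SIR}
Let $D\ge2$, and let $p,q,\theta$ be any parameters for which $f_D$ is hypertranscendental by Theorem~\ref{thm:cart} or Theorem~\ref{thm:SI}. Then in the SIS, SIR, and Bass-SIR models on~$\ZZ^D$, the fractions of susceptible and of infected nodes are hypertranscendental for all but countably many~$r$. For every $k$, each of them satisfies an ADE of size $k$ for only finitely many~$r$.
\end{corollary}

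\begin{proof}
Consider the probability that $n$ given nodes are in given states. Its derivative is a linear combination of such probabilities for at most $n+1$ nodes. The coefficients are linear in $(p,q,r)$, and the sum of their absolute values is $O(n)$. As in~\eqref{eq:derivs}, both fractions are therefore analytic in $t\ge0$, and their Taylor coefficients at $t=0$ are polynomials in~$r$. For $r=0$, they equal $1-f_D$ and~$f_D$. Hence, Lemma~\ref{lem:generic} applies with $\xi=r$.
\end{proof}

\section{Time-dependent external influence}\label{sec:time}

To plan a promotion, one needs a single model that is valid for different choices of $p(t)$. Under this requirement, we can drop the assumption that the model is algebraic.

In this section, the network is an infinite, connected, undirected, vertex-transitive graph of finite degree~$d$, with weights $1/d$, and $\theta=1$. The probabilities $[S_A]$ of finite connected sets form the unique solution of~\eqref{eq:master} with values in $[0,1]$, and $f=1-[S_{\{j\}}]$ for any node~$j$. A lattice with $\Sigma=-\Sigma$ and equal weights is an example, if we keep only the component of the origin.

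Fix $q>0$ and two distinct rates $p_1,p_2>0$. A {\em schedule} is a function $p(t)$ that switches finitely many times between $p_1$ and~$p_2$. A {\em finite-dimensional model} is a system
\begin{equation}\label{eq:switched}
\frac{d\mathbf u}{dt}=\mathbf F_i(\mathbf u)\quad\text{while }p(t)=p_i,\qquad \mathbf u(0)=\mathbf u_0\in\RR^K,
\end{equation}
where $\mathbf F_1$ and $\mathbf F_2$ are Lipschitz near~$\mathbf u_0$. Time itself may be one of the unknowns. The model {\em reproduces} $[S_A]$ if there are $t_0>0$ and a function $G_A$, Lipschitz near~$\mathbf u_0$, such that $[S_A](t)=G_A(\mathbf u(t))$ for all schedules and all $t\le t_0$.

\begin{theorem}\label{thm:lattice-time}
Consider a lattice of any dimension with $\Sigma=-\Sigma$ and equal weights. There is a finite-dimensional model that reproduces $1-f$ if and only if $\Sigma=\{a,-a\}$, i.e., if and only if the network is the nearest-neighbor line.
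\end{theorem}

The closures in~\cite{FGS} give more than~$f$, since they determine $[S_A]$ for every connected set~$A$. Closures of this kind can be characterized on all vertex-transitive networks.

\begin{theorem}\label{thm:transitive}
On a vertex-transitive network, there is a finite-dimensional model that reproduces $[S_A]$ for all finite connected sets $A$ if and only if the lengths of the simple cycles are bounded. In that case, the model can be taken to be polynomial.
\end{theorem}

\subsection{A rank condition}

We define operators on real functions $\phi$ of finite connected sets by
\[
(\op N\phi)(A):=|A|\phi(A),\qquad(\op B\phi)(A):=b(A)\phi(A),\qquad(\op Q_j\phi)(A):=\sum_m\phi(A\cup\{m\}).
\]
The last sum is over the nodes $m\notin A$ with exactly $j$ neighbors in~$A$, where $1\le j\le d$. Let $\op Q:=\sum_j\frac jd\op Q_j$. While $p(t)=p_i$, the generator of~\eqref{eq:master} is
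\[
\op L_i:=-p_i\op N+q(\op Q-\op B).
\]
Let $\mathfrak g$ be the Lie algebra generated by $\op L_1$ and~$\op L_2$. We have
\[
[\op Q_j,\op N]=\op Q_j,\qquad[\op Q_j,\op B]=\big(1-\tfrac{2j}d\big)\op Q_j.
\]
Hence, $\mathfrak g$ contains $\op N=(\op L_1-\op L_2)/(p_2-p_1)$, then $\op Q=[\op L_1,\op N]/q$, and then~$\op B$. The numbers $1-2j/d$ are distinct, and so repeated brackets of $\op Q$ with $\op B$ show that $\mathfrak g$ contains every~$\op Q_j$.

The following lemma is the necessary part of the Lie rank criterion of Fliess~\cite{Fliess}, adapted to Lipschitz models. We denote the constant function by~$\mathbf 1$.

\begin{lemma}\label{lem:rank}
Assume that the model~\eqref{eq:switched} reproduces $[S_{A_l}]$ for $l=0,\dots,K$, where the sets $A_l$ need not be distinct. Let $\op Z_0,\dots,\op Z_K$ be noncommutative polynomials in $\op L_1,\op L_2$, and let $\op Y_0,\dots,\op Y_K\in\mathfrak g$. Then
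\[
\det\big((\op Z_l\op Y_m\mathbf 1)(A_l)\big)_{l,m=0}^K=0.
\]
\end{lemma}

\begin{proof}
By multilinearity, we can assume that each $\op Z_l$ is a product of the $\op L_i$, and that each $\op Y_m$ is an iterated bracket of $k_m$ of them.

Apply the rates $p_{i_1},\dots,p_{i_r}$ for small positive durations $s=(s_1,\dots,s_r)$. At the end of this schedule, $[S_A]=(\Phi(s)\mathbf 1)(A)$, where
\[
\Phi(s):=e^{s_r\op L_{i_r}}\cdots e^{s_1\op L_{i_1}}.
\]
By the estimate that gave~\eqref{eq:derivs}, the power series for $(\Phi(s)\mathbf 1)(A)$ converges for all small~$s$, of either sign. Now continue the schedule in $K+1$ ways, with small vectors of durations $t^{(l)}$ and corresponding products $\Phi_l(t^{(l)})$. Let
\[
\Psi_l:=\big(\Phi_l(t^{(l)})\Phi(s)\mathbf 1\big)(A_l),\qquad l=0,\dots,K.
\]
For fixed positive $t^{(l)}$, the vector $(\Psi_0,\dots,\Psi_K)$ is a Lipschitz function of $\mathbf u(s_1+\dots+s_r)\in\RR^K$. Hence, its range over small positive $s$ has measure zero in~$\RR^{K+1}$, and so the matrix $(\partial\Psi_l/\partial s_a)$ has rank at most~$K$. Its minors of order $K+1$ therefore vanish identically, as power series in $s$ and the~$t^{(l)}$.

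The variables $t^{(l)}$ appear only in row~$l$. Choose the $l$th continuation according to the factors of~$\op Z_l$, and extract the coefficient of the product of the components of~$t^{(l)}$. This replaces $\Phi_l$ with~$\op Z_l$. Thus, the map $s\mapsto\big((\op Z_l\Phi(s)\mathbf 1)(A_l)\big)_l$ has rank at most $K$ in a full neighborhood of $s=0$.

The iterated group commutator that corresponds to $\op Y_m$ is a product of factors $e^{\pm\eps_m\op L_i}$, and equals $\op I+\eps_m^{k_m}\op Y_m+O(\eps_m^{k_m+1})$. Let $\Phi$ be the product of these $K+1$ commutators. Then
\[
\frac{\partial}{\partial\eps_m}(\op Z_l\Phi\mathbf 1)(A_l)=k_m\eps_m^{k_m-1}\big((\op Z_l\op Y_m\mathbf 1)(A_l)+O(|\eps|)\big).
\]
The determinant of this matrix vanishes. We divide column $m$ by $k_m\eps_m^{k_m-1}$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice-time}}

On the line, $[S]=1-f$ solves
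\[
[S]'=-\big(p(t)+q(1-z)\big)[S],\qquad z'=-p(t)z,\qquad [S](0)=z(0)=1,
\]
see~\cite{FGS2}. Assume, therefore, that $d=|\Sigma|>2$.

A {\em hole} of $A$ is a finite component of the complement of~$A$. Let $\op H_1:=\op Q_d$ and $\op H_{k+1}:=[\op Q_{d-1},\op H_k]$. These operators belong to~$\mathfrak g$. We claim that
\begin{equation}\label{eq:holes}
(\op H_k\phi)(A)=\sum_T\gamma(T)\,\phi(A\cup T),
\end{equation}
where the sum is over the holes $T$ of $A$ that induce a tree with $k$ nodes, and $\gamma(T)>0$ depends only on~$T$.

This is clear for $k=1$. Assume that it holds for~$k$. Then $(\op Q_{d-1}\op H_k\phi)(A)$ is a sum over pairs $(m,T)$, where $m\notin A$ has exactly one neighbor outside~$A$, and $T$ is a hole of $A\cup\{m\}$ that induces a tree with $k$ nodes. Removing $m$ does not disconnect its component in the complement of~$A$. Hence, either $T$ is a hole of $A$ that does not contain~$m$, or $T\cup\{m\}$ is a hole of $A$ that induces a tree with leaf~$m$. The terms of the first kind add up to $(\op H_k\op Q_{d-1}\phi)(A)$. Those of the second kind give~\eqref{eq:holes} for $k+1$, where $\gamma(T')$ is the sum of $\gamma(T'\setminus\{m\})$ over the leaves $m$ of~$T'$. This proves the claim.

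Now let
\[
\mu(n,k):=(\op Q^{n-1}\op H_k\mathbf 1)(\{0\}).
\]
This is a linear combination, with positive coefficients, of the numbers $(\op H_k\mathbf 1)(A)\ge0$ over all connected sets $A\ni0$ with $n$ nodes. For fixed $n$, these sets have finitely many holes altogether, and so $\mu(n,k)=0$ for large~$k$.

On the other hand, for every $k$ there is $n$ with $\mu(n,k)>0$. Indeed, let $a$ be a longest vector in~$\Sigma$. Then $\Sigma':=\Sigma\setminus\{\pm a\}$ is nonempty and disjoint from~$\ZZ a$. The set $\{a,2a,\dots,ka\}$ induces a path, and is a hole of the connected set
\[
A=\{0,(k+1)a\}\cup\{ja+c\ |\ 0\le j\le k+1,\ c\in\Sigma'\}.
\]

We can therefore choose $k_0,n_0,k_1,n_1,\dots$ successively, so that $\mu(n_l,k_l)>0$ and $\mu(n_l,k_m)=0$ for $m>l$. For every $K$, the matrix $(\mu(n_l,k_m))_{l,m=0}^K$ is nonsingular. By Lemma~\ref{lem:rank} with $A_l=\{0\}$, no model reproduces~$1-f$. \qed

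\subsection{Proof of Theorem~\ref{thm:transitive}}

Assume first that the cycle lengths are bounded. We use the factorization at cut vertices, as in~\cite{KMSSW}. The blocks of the network, i.e., its maximal connected subgraphs without a cut vertex, have bounded diameter and hence bounded size. Up to automorphisms, there are thus finitely many pairs $(C,E)$, where $C$ is a block and $\emptyset\ne E\subseteq C$. Introduce one unknown $u_{C,E}$ for each class of pairs, and one more unknown~$z$. Let them all equal $1$ at $t=0$, and let $z'=-p(t)z$ and
\[
u_{C,E}'=q\sum_{m\in C\setminus E}w(m,E)\Big(z\,u_{C,E\cup\{m\}}\prod_{C'\ni m,\ C'\ne C}u_{C',\{m\}}-u_{C,E}\Big).
\]
The solution remains in the unit cube. If $A$ is connected and $m\notin A$ is adjacent to~$A$, then exactly one of the blocks that contain $m$ meets~$A$. Hence, the product rule shows that
\[
z^{|A|}\prod_{C:\ C\cap A\ne\emptyset}u_{C,C\cap A}
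\]
solves~\eqref{eq:master}. By uniqueness, it equals~$[S_A]$.

Assume now that the cycle lengths are unbounded. Let $\op L_0:=\op Q-\op B\in\mathfrak g$ and $\nu(A):=|A|$. Since $\op L_0\mathbf 1=0$, the $k$-fold bracket $[\op L_0,[\dots,[\op L_0,\op N]]]$ maps $\mathbf 1$ to $\op L_0^k\nu$. For a finite set $E$, let $h_E(A):=1$ if $A\cap E\neq\emptyset$, and $h_E(A):=0$ otherwise. Then $\nu=\sum_xh_{\{x\}}$, and
\[
\op L_0h_E=\sum_{m\notin E}w(m,E)\,(h_{E\cup\{m\}}-h_E).
\]
Indeed, both sides vanish at $A$ if $A$ meets~$E$, and otherwise equal $1/d$ times the number of edges between $A$ and~$E$. Consequently,
\[
\op L_0^k\nu=\sum_E\gamma_k(E)h_E,
\]
where the sum is over connected sets with at most $k+1$ nodes, and $\gamma_k(E)>0$ when $|E|=k+1$. At each $A$, only finitely many terms are nonzero.

Since the degree is finite, a long cycle contains two nodes $x,x'$ that are far apart in the network. Let $A$ be the interior of one of the two arcs between them. The distance $\rho$ from $x$ to $x'$ in the complement of $A$ is finite, and can be made arbitrarily large. Let
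\[
\delta\phi:=\phi(A\cup\{x\})+\phi(A\cup\{x'\})-\phi(A)-\phi(A\cup\{x,x'\}).
\]
Then $\delta h_E=1$ if $E$ contains $x$ and $x'$ and avoids~$A$, and $\delta h_E=0$ otherwise. Hence, $\delta\op L_0^k\nu$ is zero for $k<\rho$ and positive for $k=\rho$.

Given $K$, choose such functionals $\delta_0,\dots,\delta_K$ with $\rho_0<\dots<\rho_K$. The matrix $(\delta_l\op L_0^{\rho_m}\nu)_{l,m}$ is triangular and nonsingular. By multilinearity, however, its determinant is a signed sum of determinants of the form in Lemma~\ref{lem:rank}, with $\op Z_l=\op I$. Therefore, no model of dimension $K$ reproduces all the~$[S_A]$. \qed

\section{Discussion}\label{sec:discussion}

The method of~\cite{FGS} has three steps: reduction of the master equations, passage to the limit $M\to\infty$, and exact closure. By Lemma~\ref{lem:limit}, the limit exists very generally, and on lattices the convergence is fast. It is the closure that fails. Condition~\eqref{eq:iso} also shows how the solvable networks avoid the obstruction.
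\begin{enumerate}
\item On complete networks and on regular trees of degree at least three, the boundary of a connected set is comparable to its volume, and so $V$ grows linearly.
\item On the circle, arbitrarily long intervals have the same boundary, and so $V$ is infinite.
\end{enumerate}
Cartesian networks with $D\ge2$ lie strictly between these two cases. Our results concern exact models only. Indeed, truncating~\eqref{eq:series} after $n$ terms gives the output of a finite linear system, with an error of $O(\sigma^n)$ uniformly in time.

The geometric obstruction in Theorem~\ref{thm:general} is the one that Luo and Tian~\cite{LT1,LT2} identified for the Ising model, and they also use a determinant argument like that of Lemma~\ref{lem:generic}. They study an equilibrium series at a fixed magnetic field, and use bounds on the size and the denominators of its coefficients. In our problem, the variables that record volume and boundary both evolve in time, and each coefficient is an infinite signed sum over growth histories. In the SI model there is no volume variable at all, and the obstruction comes from resonances. The results of Section~\ref{sec:time} rest on a different mechanism, namely holes and long cycles. For this reason they also apply in one dimension, for example when each node has two neighbors on each side.

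Some questions remain open. For constant rates, we expect $f_D$ to be hypertranscendental for {\em all} $p,q>0$, but our proof does not decide this for any particular rational $p/q$. Similarly, we have not removed the countable exceptional sets in Corollary~\ref{cor:SIR}, or in Theorem~\ref{thm:SI} for $D\ge4$. Condition~\eqref{eq:iso} does not cover strips of finite width, or one-dimensional lattices with longer-range edges. Finally, we do not know whether Theorem~\ref{thm:transitive} remains true when the model is only required to reproduce~$1-f$.

\section{Proof of Lemma~\ref{lem:degree}}\label{sec:degree}

\begin{proof}
Choose a nonzero polynomial $P(Y_0,\dots,Y_k)$ of minimal total degree $g\ge1$ such that $P[U]:=P(U,\partial U,\dots,\partial^kU)=0$. Let $P_j$ be the partial derivative of $P$ with respect to~$Y_j$. By minimality, the series $P_j[U]$ are not all zero. Let $s$ be the smallest exponent of $y$ that occurs in them, and let $r_j(z)$ be the coefficient of $y^s$ in~$P_j[U]$. Let $e:=\max_j\deg r_j$, and let $\alpha_j$ be the coefficient of $z^e$ in~$r_j$. Then
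\[
\chi(X):=\sum_{j=0}^k\alpha_jX^j
\]
is a nonzero polynomial. Since $\mathcal B$ is locally finite, there is $\eps>0$ such that $\mathcal B\cap(s,s+\eps)=\emptyset$. Choose $b_0\ge s+2\eps$ such that $\chi(-x)\ne0$ for all $x\ge b_0$. We write $d_b:=\deg U_b$ whenever $U_b\ne0$.

Let $b\ge b_0$ with $U_b\neq0$, and let $\widetilde U:=\sum_{b'<b}U_{b'}y^{b'}$. By Taylor's formula,
\[
P[\widetilde U]=-\sum_{j=0}^kP_j[U]\,\partial^j(U-\widetilde U)+(\text{terms with exponents at least }2b).
\]
Since $b+s<2b$, the coefficient of $y^{b+s}$ in $P[\widetilde U]$ is
\begin{equation}\label{eq:coefficient}
-\sum_{j=0}^kr_j(z)\,y^{-b}\partial^j(U_by^b).
\end{equation}
The coefficient of $z^{d_b+e}$ in~\eqref{eq:coefficient} is the leading coefficient of~$U_b$, multiplied by $-\chi(-b-pd_b)$ in case~(a) and by $-\chi(-b)$ in case~(b). It is nonzero, and so~\eqref{eq:coefficient} has degree at least~$d_b$.

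On the other hand, $P[\widetilde U]$ is a linear combination of products of at most $g$ derivatives of terms of~$\widetilde U$, and $\partial$ does not increase the degree in~$z$. Hence, there are $b_1,\dots,b_r\in\mathcal B$ with $U_{b_i}\ne0$ such that
\begin{equation}\label{eq:recursion}
d_b\le\sum_{i=1}^rd_{b_i},\qquad\sum_{i=1}^rb_i=b+s,\qquad b_i<b,\qquad r\le g.
\end{equation}
For each $i$, the sum $b+s-b_i$ of the other exponents belongs to $\mathcal B$ and exceeds~$s$. Therefore, $b_i\le b-\eps$.

Let $\varphi(x):=\max\{\eps/g,\ x-s-\eps\}$. We claim that $\sum_i\varphi(b_i)\le\varphi(b)$. The indices with $\varphi(b_i)=\eps/g$ contribute at most~$\eps$. The other indices contribute at most $b-s-2\eps$:
\begin{itemize}
\item If there are none, this holds because $b\ge s+2\eps$.
\item If there is one, it holds because $b_i\le b-\eps$.
\item If there are two or more, they contribute at most $(b+s)-2(s+\eps)$.
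\end{itemize}
This proves the claim.

Finally, choose $C>0$ such that $d_b\le C\varphi(b)$ for the finitely many $b<b_0$ with $U_b\neq0$. By~\eqref{eq:recursion} and induction along~$\mathcal B$, the same inequality holds for all $b$ with $U_b\ne0$. This proves the lemma.
\end{proof}

\end{document}
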